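# Lattice tiles give all additive local formulas for Ehrhart coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ring and Schürmann constructed local formulas for Ehrhart coefficients from lattice tiles and conjectured that they are valuations. We disprove the conjecture and give a different construction from tiles. The new formula is a valuation, applies to all polytopes with rational normal fan, and comes from a pointwise decomposition of the indicator function. It is also complete: translating the tiles produces every local formula that is a valuation. Finally, we determine the smallest possible denominators of a local formula in every dimension and codimension.

## 1. Introduction

Let $\Lambda$ be a lattice of full rank in an $n$-dimensional real vector space $V$. Subspaces and cones are rational. Cones are polyhedral, lie in $V^*$, and may contain lines. Write $C^\vee=\{x:\langle\xi,x\rangle\le0\ \forall \xi\in C\}$, and write $K\le C$ if $K$ is a face of $C$. Volumes on translates of a subspace $S$ are normalized by $\Lambda\cap S$. The outer normal cone of a polytope at a face $F$ is $N_F$.

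A real function $\mu$ on cones is a **local formula** if the Ehrhart coefficients of every lattice polytope $P$ satisfy
$$e_d(P)=\sum_{\dim F=d}\mu(N_F)\operatorname{vol}F .$$
A function on cones is **additive** if $\mu(C)=\mu(C^+)+\mu(C^-)$ whenever a hyperplane not containing $C$ cuts it into two cones $C^\pm$ of the same dimension as $C$. This is the valuation property of the known formulas. The term for $C^+\cap C^-$ must be omitted: for $V=\mathbb R$, every local formula has $\mu(\mathbb R_+)+\mu(\mathbb R_-)=\mu(\mathbb R)=\mu(\{0\})=1$.

### Previous results

McMullen [Mc] and Morelli [Mo] proved that local formulas exist. Pommersheim and Thomas [PT] constructed rational additive ones from complement maps, for example from inner products. Berline and Vergne [BV] treated rational polytopes and polynomial weights. Their coefficients are computable in polynomial time for cones of fixed dimension; see [Ba2]. These constructions were extended and unified in [GP, FP].

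The Berline–Vergne coefficients have unbounded denominators. For example, a vertex in $\mathbb Z^2$ with edge directions $(1,0)$ and $(m,1)$ has weight $\frac14+\frac m{12}\bigl(1+\frac1{m^2+1}\bigr)$.

The main theorem of Ring and Schürmann [RS] attaches a local formula $\mu_{RS}$ to any choice of fundamental domains of the sublattices. They conjecture that $\mu_{RS}$ is a valuation. They ask how many formulas can be obtained from tiles, and whether the earlier ones are among them. They also announce an extension to rational polytopes, and do not expect a polynomial time algorithm.

### New results

Section 2 defines *tile systems* and attaches to each one explicit bounded functions $\kappa_C:V\to\mathbb R$ of bounded support.

**Theorem A.** Let $P$ be a polytope with rational normal cones and arbitrary real vertices.

1. For every $x\in V$,
$$1_P(x)=\sum_{F\le P}\int_F\kappa_{N_F}(x-p)\,dp .$$
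2. The number $\mu(C,p)=\sum_{x\in\Lambda}\kappa_C(x-p)$ depends on $p$ only modulo $\Lambda+C^\perp$. For any points $p_F\in F$ and all real $t>0$,
$$|tP\cap\Lambda|=\sum_{F\le P}\mu(N_F,tp_F)\operatorname{vol}(F)\,t^{\dim F}.$$
3. The map $C\mapsto\kappa_C$ is additive. Hence $\mu(C):=\mu(C,0)$ is an additive local formula.
4. For $\Lambda=\mathbb Z^n$ there is an explicit system of parallelepiped tiles for which $\mu(C,p)$ is rational for rational $p$. For fixed $\dim C$ it is computable in polynomial time from $p$ and generators of $C$, with $n$ part of the input.

Multiplying (1) by $f(x)$ and summing over $\Lambda$ gives a local summation formula, without remainder, for an arbitrary function $f$. The Berline–Vergne formula already has the counting, additivity and complexity properties in (2)–(4). The next two theorems go beyond all the constructions above.

**Theorem B (completeness).** Prescribe any tile $T_S$ in each subspace $S$. A function on cones is an additive local formula if and only if it is the function $\mu$ of a tile system whose tiles are translates of the $T_S$.

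In particular, the Berline–Vergne formula for lattice polytopes comes from tiles. Now put $L(n,0)=1$ and, for $1\le d\le n$,
$$L(n,d)=\operatorname{lcm}\{a_1\cdots a_d:\ a_i\in\mathbb Z_{\ge1},\ a_1+\dots+a_d\le n\}.$$

**Theorem C (optimal denominators).** There is a tile system such that, for every $d$, the values of $\mu$ on cones of dimension $n-d$ lie in $\frac1{L(n,d)}\mathbb Z$. Conversely, for every local formula, additive or not, the group generated by its values on these cones contains $1/L(n,d)$.

For $n=3$, the weights of vertices, edges and facets can therefore be taken in $\mathbb Z$, $\frac16\mathbb Z$ and $\frac12\mathbb Z$. A prime $q$ occurs in $a$ with exponent at most $(a-1)/(q-1)$. So $L(n,n-k)$ divides Hirzebruch's Todd denominator $\prod_q q^{\lfloor k/(q-1)\rfloor}$, which is independent of $n$. Theorem C is an existence result; we claim no complexity bound for its formula.

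**Theorem D.** The conjecture of Ring and Schürmann is false. Their formula $\mu_{RS}$ is not additive for $\mathbb Z^3$ with the standard inner product and half-open Dirichlet–Voronoi cells.

Our use of signed sums over flags follows Hadwiger's translative dissection invariants and their use in [Mc]. The function $\gamma$ below is a variant of McMullen's inversion by external angles. Theorems B and C also use Minkowski weights [FS].

## 2. The construction

A **tile** in a subspace $S$ is a bounded Borel set whose translates by $\Lambda\cap S$ partition $S$. It has volume $1$.

A **flag** of length $j\ge0$ is a sequence $\Phi=(S_0\supset\dots\supset S_j)$ of subspaces of $V$, each a hyperplane in the previous one. The space $S_0$ is arbitrary. Write $\Phi_i=(S_0,\dots,S_i)$. An **orientation** is a choice of linear forms $u_i$ on $S_{i-1}$ with kernel $S_i$ and $u_i(\Lambda\cap S_{i-1})=\mathbb Z$.

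If $K$ is a facet of $C$, let $u_{K,C}$ be the primitive form on $K^\perp$ that has kernel $C^\perp$ and is nonnegative on $C^\vee\cap K^\perp$. A **chain** is a sequence of cones $K_0<\dots<K_j$, each a facet of the next. It determines the oriented flag with $S_i=K_i^\perp$ and $u_i=u_{K_{i-1},K_i}$. If $K_i=N_{F_i}$, then $u_i$ is the primitive inner normal of $F_i$ in $F_{i-1}$.

A **tile system** consists of

- a tile $T_\Phi$ in the last space of each unoriented flag $\Phi$;
- an ordered real basis $b_1,\dots,b_s$ of each subspace $S$.

As in [RS], one may simply use one tile for each subspace. The extra freedom is used in Theorem B.

The bases serve two purposes. First, each $\tau=\sum t_rb_r\in S$ is joined to $0$ by a **staircase**. This consists of the oriented segments $[a,a+v]$ with $a=\sum_{l<r}t_lb_l$ and $v=t_rb_r$, for $1\le r\le s$.

Second, we break ties using
$$\theta_S=\delta b_1+\delta^2b_2+\dots+\delta^sb_s .$$
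A condition involving $\theta_S$ is always evaluated for all sufficiently small $\delta>0$. For any $x$, the point $x+\theta_S$ avoids any given finite set of hyperplanes of $x+S$.

Define integers $\gamma(C)$ recursively by
$$\sum_{K\le C}\gamma(K)\,1[\theta_{K^\perp}\in C^\vee]=1. \tag{1}$$
The term with $K=C$ is $\gamma(C)$. In particular, $\gamma(U)=1$ for every subspace $U$.

Let $\Phi$ be an oriented flag. Choose independent uniform points $\tau_i\in T_{\Phi_i}$ for $0\le i<j$. Let $I=(I_0,\dots,I_{j-1})$ run over all choices of one segment $I_i=[a_i,a_i+v_i]$ from the staircase of each $\tau_i$. Put
$$\varepsilon_I=\prod_{i<j}\operatorname{sgn}u_{i+1}(v_i),\qquad Z_I=I_0+\dots+I_{j-1},\qquad \chi_I(y)=1[y+\theta_{S_0}\in Z_I+S_j].$$
For $j=0$ there is one choice $I$, with $\varepsilon_I=1$ and $Z_I=\{0\}$.

Discard all $I$ with $\varepsilon_I=0$. For the others, the $v_i$ form a basis of $S_0/S_j$. For $y\in S_0$, let $z_I(y)$ be the unique point of $\operatorname{aff}Z_I$ congruent to $y$ modulo $S_j$. Define $\kappa_\Phi$ to be zero outside $S_0$, and on $S_0$ put
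$$\kappa_\Phi(y)=\mathbb E\sum_I\varepsilon_I\,\chi_I(y)\,1[y-z_I(y)\in T_\Phi].$$
This function is bounded and has bounded support. Since $T_\Phi$ is a tile,
$$\alpha_\Phi(p):=\sum_{x\in\Lambda}\kappa_\Phi(x-p)=\mathbb E\sum_I\varepsilon_I\sum_{x\in\Lambda/(\Lambda\cap S_j)}\chi_I(x-p). \tag{2}$$
So $\alpha_\Phi(p)$ is an expected signed count of lattice points in parallelepipeds. Write $\alpha_\Phi=\alpha_\Phi(0)$.

Finally, summing over all chains that end in $C$, with their oriented flags, put
$$\kappa_C=\sum_{K_0<\dots<K_j=C}\gamma(K_0)\,\kappa_\Phi,\qquad\text{so that}\qquad \mu(C,p)=\sum_{K_0<\dots<K_j=C}\gamma(K_0)\,\alpha_\Phi(p). \tag{3}$$

## 3. Proof of Theorem A

### 3.1. The pointwise identity

Let $F$ be a polytope and let $v$ be parallel to $\operatorname{aff}F$. Almost everywhere on $\operatorname{aff}F$,
$$1_F-1_{F+v}=\sum_{F'\text{ facet of }F}\operatorname{sgn}u_{F'}(v)\,1_{F'+[0,v]}, \tag{4}$$
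where $u_{F'}$ is the inner normal. Indeed, on a generic line parallel to $v$ that meets $F$, this is the almost everywhere identity $1_{[a,b]}-1_{[a+1,b+1]}=1_{[a,a+1]}-1_{[b,b+1]}$.

Fix a face $G$ of $P$, with direction space $S_0$. Choose independent uniform points in the tiles of all flags that come from faces of $G$. For faces $G=F_0>\dots>F_j$, each a facet of the previous one, put
$$W(F_0,\dots,F_j)=\sum_I\varepsilon_I1_{F_j+Z_I}.$$
Sum (4) for the translates of $F_j$ along the staircase of $\tau_j\in T_\Phi$. Then add $Z_I$, whose directions are complementary to those of $F_j$. Almost everywhere on $\operatorname{aff}G$ this gives
$$W(F_0,\dots,F_j)=\sum_I\varepsilon_I1_{F_j+\tau_j+Z_I}+\sum_{F_{j+1}}W(F_0,\dots,F_{j+1}).$$
Since $W(G)=1_G$, iteration yields
$$1_G=\sum_{G=F_0>\dots>F_j}\ \sum_I\varepsilon_I1_{F_j+\tau_j+Z_I}\quad\text{a.e.} \tag{5}$$
Both sides are finite combinations of indicators of polytopes, so they agree outside finitely many hyperplanes. Thus (5) holds at $x+\theta_{S_0}$ for every $x\in\operatorname{aff}G$.

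Consider one term, with $\tau_0,\dots,\tau_{j-1}$ fixed. Both $\chi_I(x-p)$ and $z=z_I(x-p)$ are independent of $p\in F_j$. Almost surely $x-z-\tau_j$ is not on the relative boundary of $F_j$, and then
$$1[x+\theta_{S_0}\in F_j+\tau_j+Z_I]=\chi_I(x-p)\,1[x-z-\tau_j\in F_j].$$
The expectation over $\tau_j$ is $\int_{F_j}\chi_I(x-p)\,1[x-p-z\in T_\Phi]\,dp$. Taking expectations in (5), we obtain
$$1[x+\theta_{S_0}\in G]=\sum_{G=F_0>\dots>F_j}\int_{F_j}\kappa_\Phi(x-p)\,dp. \tag{6}$$
For $x\notin\operatorname{aff}G$ both sides vanish.

Next,
$$1_P(x)=\sum_{G\le P}\gamma(N_G)\,1[x+\theta_{N_G^\perp}\in G]. \tag{7}$$
For $x\notin P$ all terms vanish. If $x$ is in the relative interior of $F$, the indicator equals $1$ exactly when $G\supseteq F$ and $\theta_{N_G^\perp}\in N_F^\vee$. So (7) is (1) for $C=N_F$.

Substituting (6) into (7) proves part 1. The invariance in part 2 is visible in (2). The counting formula follows by summing part 1 for $tP$ over $x\in\Lambda$.

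### 3.2. Additivity

For a subspace $U\subseteq V^*$, let $\mathcal G(U)$ be the abelian group generated by indicators of cones in $U$, modulo equality almost everywhere on $U$. Additive functions on the cones spanning $U$ are the same as homomorphisms on $\mathcal G(U)$. To see this, cut all the cones in a linear relation by all their facet hyperplanes.

**Lemma 1.** The function $\gamma$ is additive.

*Proof.* We use induction on the dimension. Let a hyperplane cut $C$ into $C^\pm$, and put $C^0=C^+\cap C^-$. For each subspace $U\subsetneq\operatorname{lin}C$, the function $\gamma$ already defines a homomorphism $\gamma_U$ on $\mathcal G(U)$. For a cone $D$ put
$$B_U(D)=\gamma_U(1_{D\cap U})\,1[\theta_{U^\perp}\in D^\vee].$$
No generator of $D$ outside $U$ vanishes on $\theta_{U^\perp}$. So if $\theta_{U^\perp}\in D^\vee$, this vector exposes the face $D\cap U$. Hence $B_U(D)=0$ unless a face of $D$ spans $U$, and in that case $B_U(D)$ is the corresponding term of (1). It follows that
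$$1-\sum_{U\subsetneq\operatorname{lin}C}B_U(D)$$
equals $\gamma(D)$ for $D=C,C^+,C^-$, and equals $0$ for $D=C^0$.

It therefore suffices to show, for $\xi\in U$ and $y\in U^\perp$, that $b(D)=1[\xi\in D]\,1[y\in D^\vee]$ satisfies
$$b(C)+b(C^0)=b(C^+)+b(C^-).$$
If $\xi\notin C$, all terms vanish. If $\xi\in C^+\setminus C^0$, then $b(C^-)=b(C^0)=0$. Also $b(C)=b(C^+)$, because $\langle\xi,y\rangle=0$ and a local maximum of a linear function on $C$ is global. The case $\xi\in C^-\setminus C^0$ is symmetric. If $\xi\in C^0$, use that $(C^+)^\vee$ and $(C^-)^\vee$ have intersection $C^\vee$ and union $(C^0)^\vee$. ∎

Let $U'$ be a hyperplane of $U$, and let $u$ be a primitive form on $U'^\perp$ with kernel $U^\perp$. Restriction identifies $U/U'$ with $\mathbb Ru$. Define the **jump** $J:\mathcal G(U)\to\mathcal G(U')$ as the limit from the side of $-u$ minus the limit from the side of $u$.

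If $C$ spans $U$ and has a facet $K\subseteq U'$, then $J1_C=\pm1_K$, where $u=\pm u_{K,C}$. Otherwise $J1_C=0$.

For an oriented flag $\Phi$ ending in $U^\perp$, compose the jumps along $U=S_j^\perp\supset\dots\supset S_0^\perp$ and then apply $\gamma_{S_0^\perp}$. This gives a homomorphism $h_\Phi:\mathcal G(U)\to\mathbb Z$. Reversing one $u_i$ changes the signs of $h_\Phi$, $\kappa_\Phi$ and $\alpha_\Phi$. With one orientation fixed for each flag, (3) becomes
$$\kappa_C=\sum_{\Phi\text{ ending in }C^\perp}h_\Phi(1_C)\,\kappa_\Phi .$$
This proves part 3.

### 3.3. Rationality and complexity

In each $S$ take the Hermite normal form basis of $\mathbb Z^n\cap S$, and let the tile be the half-open parallelepiped that it spans. Fix $k=\dim C$. There are polynomially many chains, and (1) computes $\gamma$ in polynomial time. Each chain has at most $n^k$ choices of staircase positions. It remains to compute one term of (2).

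The term vanishes unless $p\in\Lambda+S_0$, so we may assume $p\in S_0$. Work in $S_0/S_j\cong\mathbb R^j$, with lattice $\mathbb Z^j$. Then $I_i=a_i+[0,t_i]w_i$, where $w_i\in\mathbb Z^j$ is fixed and $t_i$ is uniform in $[0,1]$. The sign $\varepsilon_I$ is almost surely constant.

The count depends on $\sum a_i$ only modulo $\mathbb Z^j$. This class is independent of the $t_i$. It is Haar distributed on the subtorus spanned by the basis vectors that precede the chosen ones. So we may replace it by $\sum_{l\le m}s_lc_l$, where the $c_l$ are a lattice basis of that span, $m\le j$, and the $s_l$ are independent and uniform in $[0,1]$.

The term is therefore $\varepsilon_I\sum_{x\in\mathbb Z^j}\operatorname{vol}Q_x$. Here $Q_x$ is the slice over $x$ of the rational polytope
$$Q=\Bigl\{(x,s,t)\in\mathbb R^j\times[0,1]^{m+j}:\ x-p-\sum s_lc_l\in\sum[0,t_i]w_i\Bigr\},$$
with some facets removed as prescribed by $\theta_{S_0}$.

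We have $\dim Q\le3k$, so the method of [Ba1, §§5–6] applies. The slice volume is a rational polynomial on each relatively open cell of a subdivision computable in polynomial time. In fixed dimension, a polynomial can be summed over the lattice points of a relatively open rational polytope in polynomial time [Ba1, §5]. This proves part 4. ∎

## 4. Relations among local formulas

**Lemma 2.** The map $(h_\Phi)_\Phi:\mathcal G(U)\to\bigoplus_\Phi\mathbb Z$, over the flags ending in $U^\perp$, is injective. Hence $\mathcal G(U)$ is free, and every homomorphism from it to a real vector space has the form $\sum_\Phi h_\Phi a_\Phi$ for suitable vectors $a_\Phi$.

*Proof.* Suppose all $h_\Phi(g)$ vanish. By induction on $\dim U$, the jump of $g$ across every hyperplane is zero. So $g$ takes equal values on adjacent chambers of an arrangement defining it, and $g=c\,1_U$. The flag of length $0$ gives $c=c\gamma(U)=0$. The last assertion holds because homomorphisms into a divisible group extend from subgroups. ∎

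Put $\mathcal G_k=\bigoplus_{\dim U=k}\mathcal G(U)$ and $d=n-k$. Define
$$\partial:\mathcal G_k\to\bigoplus_{\dim U'=k-1}\mathcal G(U')\otimes\operatorname{Hom}(\Lambda\cap U'^\perp,\mathbb Z),\qquad \partial1_C=\sum_{K\text{ facet of }C}1_K\otimes u_{K,C}.$$
This is well defined because it is a sum of maps $g\mapsto Jg\otimes u$. For a lattice polytope $P$ put
$$w_d(P)=\sum_{\dim F=d}d!\operatorname{vol}(F)\,1_{N_F}\in\mathcal G_k .$$

**Lemma 3.**

1. Every $w_d(P)$ lies in $\ker\partial$.
2. A homomorphism $\mathcal G_k\to\mathbb R$ that vanishes on all $w_d(P)$ vanishes on $\ker\partial$.
3. Every additive local formula $\nu$ maps $\ker\partial$ into $\frac1{L(n,d)}\mathbb Z$.

*Proof.* Part 1 is Minkowski's relation $\sum_F\operatorname{vol}(F)\,u_F=0$ for the facets of each $(d+1)$-dimensional face of $P$.

Let $g\in\ker\partial$. It is a combination of the $k$-dimensional cones of some smooth projective fan. To obtain such a fan, take a suitable hyperplane arrangement and resolve its fan by stellar subdivisions. The equation $\partial g=0$ says that the coefficients of $g$ form a Minkowski weight.

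We use these standard facts about the associated toric variety $X$.

- Evaluation on orbit closures identifies $A^d(X)$ with the integer Minkowski weights on cones of codimension $d$ [FS, Theorem 2.1].
- The ring $A^*(X)$ is generated by divisor classes [Fu, §5.2].
- If $D$ is ample with lattice polytope $P$, then $D^d$ corresponds to $w_d(P)$. Also $|P\cap\Lambda|=\chi(X,\mathcal O(D))$, and this Euler characteristic is a polynomial of degree at most $n$ on $\operatorname{Pic}X$ [Fu, §5.3].

Every divisor is a difference of ample divisors. So we may assume $g=D_1\cdots D_d$ with all $D_i$ ample. By polarization, $d!\,g$ is an integer combination of powers $D^d$ with $D$ ample. This proves part 2.

For part 3, the case $d=0$ is the identity $e_0=1$. For $d>0$, consider
$$f(t)=\chi\bigl(X,\mathcal O(t_1D_1+\dots+t_dD_d)\bigr).$$
Since $\nu$ is a local formula, the homogeneous part of $f$ of degree $d$ is $\nu\bigl((\sum t_iD_i)^d\bigr)/d!$. Thus $\nu(g)$ is the coefficient of $t_1\cdots t_d$ in $f$.

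The polynomial $f$ is integer valued and has degree at most $n$. So it is an integer combination of products $\prod\binom{t_i}{a_i}$ with $\sum a_i\le n$. The coefficient of $t_1\cdots t_d$ in such a product is $0$ if some $a_i=0$, and is $\pm1/(a_1\cdots a_d)$ otherwise. ∎

## 5. Proof of Theorem B

The key fact is that translating a tile has an exactly linear effect.

**Lemma 4.** Let $\Phi$ have length $j\ge1$, and put $\Phi'=\Phi_{j-1}$ and $u=u_j$. Translating $T_{\Phi'}$ by $m\in S_{j-1}$ adds $u(m)\,\alpha_{\Phi'}$ to $\alpha_\Phi$. If $j=1$ and $c$ is the centroid of $T_{\Phi'}$, then
$$\alpha_\Phi=u(c)+\tfrac12\operatorname{sgn}u(\theta_{S_0}). \tag{8}$$

*Proof.* Fix $\tau_0,\dots,\tau_{j-2}$ and $I'=(I_0,\dots,I_{j-2})$. Write $\tau=\tau_{j-1}$, and define the nonconstant affine function $\ell(x)=u(x-z_{I'}(x))$ on $S_0$. The sum over the staircase of $\tau$ telescopes:
$$\sum_{I_{j-1}}\varepsilon_I\chi_I(x)=\varepsilon_{I'}\chi_{I'}(x)\Bigl(1[\ell(x+\theta_{S_0})>0]-1[\ell(x+\theta_{S_0})>u(\tau)]\Bigr).$$

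Let $x$ run through one coset of $\Lambda\cap S_{j-1}$, modulo $\Lambda\cap S_j$. Then $\chi_{I'}(x)$ is constant, and $\ell(x)$ runs once through a set $r+\mathbb Z$. Almost surely the brackets sum to $\lfloor u(\tau)-r\rfloor$ plus a constant that does not depend on $\tau$.

For any tile, $u(\tau)$ is uniform modulo $1$. Hence
$$\mathbb E\lfloor u(\tau)-r\rfloor=u(\mathbb E\tau)-r-\tfrac12 .$$
The translation adds $u(m)$ to this quantity. Summing over the cosets and over $I'$, and taking the remaining expectations, proves the first assertion. For $j=1$ we have $r=0$, and the constant is $1[u(\theta_{S_0})>0]$. This gives (8). ∎

Let $H$ be a cone whose only proper face is a subspace $S^\perp$, and put $u=u_{S^\perp,H}$. Let $c_S$ be the centroid of the tile of the flag $(S)$. By (1), $\gamma(H)=1[u(\theta_S)<0]$. So (3) and (8) give
$$\mu(H)=\tfrac12+u(c_S). \tag{9}$$

Theorem A gives one direction of Theorem B. For the other, let $\nu$ be an additive local formula.

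By the *data of codimension $k$* we mean the bases of the subspaces of codimension $k$ and the tiles of the flags ending in them. Only data of codimension less than $k$ enter $\mu(C)$ for $\dim C=k$, or enter $\alpha_\Phi$ for a flag ending in codimension $k$. We choose these data by induction so that:

> $(*_k)$ We have $\mu=\nu$ on cones of dimension at most $k$, and $\alpha_\Phi\ne0$ for all flags ending in codimension at most $k$.

For $k=0$ this holds, because flags of length $0$ have $\alpha_\Phi=1$ and $\nu(\{0\})=1$. Assume $(*_k)$ with $k<n$. In codimension $k$ and higher, start with the prescribed tiles and arbitrary bases.

**Step 1: matching $\nu$.** By Theorem A and Lemma 3(2), $\nu-\mu$ vanishes on $\ker\partial\subseteq\mathcal G_{k+1}$. It therefore factors through the image of $\partial$, and the resulting homomorphism extends to the whole target. So there is an additive function $m$ on $k$-dimensional cones, with $m(K)\in K^\perp$, such that
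$$\nu(C)-\mu(C)=\sum_{K\text{ facet of }C}u_{K,C}(m(K))\qquad(\dim C=k+1).$$
By Lemma 2, $m(K)=\sum_{\Phi'}h_{\Phi'}(1_K)\,a_{\Phi'}$, where $\Phi'$ runs over the flags ending in $K^\perp$ and $a_{\Phi'}\in K^\perp$.

Translate each $T_{\Phi'}$ by $a_{\Phi'}/\alpha_{\Phi'}$. Each chain of positive length ending in $C$ involves exactly one of these tiles. By (3) and Lemma 4, $\mu(C)$ increases by
$$\sum_K\sum_{\Phi'}h_{\Phi'}(1_K)\,u_{K,C}(a_{\Phi'})=\sum_Ku_{K,C}(m(K)).$$
Now $\mu=\nu$ in dimension $k+1$.

**Step 2: flags of length one.** After Step 1, equation (9) shows that $c_S$ is determined by $\nu$ for every $S$ of codimension $k$, whatever bases were used. Redo Step 1 with bases whose first vector is $c_S$ whenever $c_S\ne0$. If $u(c_S)\ne0$, then $u(\theta_S)$ now has the same sign as $u(c_S)$. By (8), $|\alpha_\Phi|\ge\frac12$ for all flags of length one ending in codimension $k+1$.

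**Step 3: longer flags.** For each flag $\Psi$ ending in a space $S$ of codimension $k-1$, fix an orientation and choose an alternating bilinear form $\omega_\Psi$ on $S^*$.

Let $\Phi'=(\Psi,S')$ have last form $u$. The vector $\omega_\Psi(u,\cdot)\in S$ lies in $S'=\ker u$. Translate $T_{\Phi'}$ by $\omega_\Psi(u,\cdot)/\alpha_{\Phi'}$, which does not depend on the sign of $u$. By Lemma 4, $\alpha_{(\Psi,S',S'')}$ increases by $\omega_\Psi(u,\tilde u)$, where $\tilde u$ is an integral extension to $S$ of the last form of $(\Psi,S',S'')$.

The forms $u,\tilde u$ are independent, and there are countably many pairs $(S',S'')$. So if $\omega_\Psi$ avoids countably many affine hyperplanes, all these coefficients become nonzero. Flags of length at most one are unaffected.

It remains to check that $\mu(C)$ is unchanged for $\dim C=k+1$. A face $K$ of codimension two in $C$ lies in exactly two facets of $C$. The corresponding pairs $(u,\tilde u)$ are both bases of the dual lattice of $K^\perp/C^\perp$. Let $u_a,u_b$ be the inner normals of the planar cone $(C^\vee\cap K^\perp)/C^\perp$. Then the two products $u\wedge\tilde u$ are positive multiples of $u_a\wedge u_b$ and $u_b\wedge u_a$, respectively. They are therefore opposite. For each chain ending in $K$, the two changes in (3) cancel.

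This proves $(*_{k+1})$, and $(*_n)$ gives the theorem. ∎

## 6. Proof of Theorem C

**Existence.** Take an additive local formula $\nu$ from Theorem A. By Lemma 2, the target of $\partial$ is a free abelian group. So the image of $\partial$ is free, and $\ker\partial$ is a direct summand of $\mathcal G_k$. Choose a projection $\pi_k$ onto it, and put $\nu'(C)=\nu(\pi_k1_C)$ for $\dim C=k$.

The function $\nu'$ is additive. It is a local formula by Lemma 3(1), and it has the required denominators by Lemma 3(3). By Theorem B it comes from a tile system.

**Optimality.** Let $\nu$ be any local formula, and let $A$ be the group generated by its values on cones of dimension $n-d$. Take integers $a_0,\dots,a_d\ge0$ with sum $n$. Apply $\nu$ to the product $\prod_{i=0}^dt_i\Delta_{a_i}$ of dilated standard simplices. This polytope has $\prod_i\binom{t_i+a_i}{a_i}$ lattice points.

Compare the coefficients of the monomial $t_1\cdots t_d$. Only faces that are products of a vertex and $d$ edges contribute, and each has volume $t_1\cdots t_d$. Hence
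$$H_{a_1}\cdots H_{a_d}\in A,\qquad\text{where } H_a=1+\tfrac12+\dots+\tfrac1a,\quad H_0=0.$$
Taking a backward difference in each $a_i$ gives $1/(a_1\cdots a_d)\in A$ whenever $a_1,\dots,a_d\ge1$ and $a_1+\dots+a_d\le n$. These numbers generate $\frac1{L(n,d)}\mathbb Z$. ∎

## 7. Proof of Theorem D

### 7.1. The Ring–Schürmann formula

Identify $V$ with $V^*$ by the inner product. For a pointed cone $K$, let $\Lambda(K)=\Lambda\cap K^\perp$, with tile $T(K)$. Put $T=T(\{0\})$ and $Q_p=p+T$. The regions of [RS] are defined recursively, starting from $R(\{0\})=T$. For $K<D$, let $X_K^D$ be the set of $p\in\Lambda(K)$ such that

- (I) $p+R(K)\subseteq\operatorname{int}M^\vee$ for each ray $M$ of $D$ that is not in $K$;
- (II) $p+R(K)$ misses $\Lambda(K')+R(K')$ for each $K'<D$ incomparable with $K$.

Let $E(D)$ be the union of the $Q_p$ that meet $D^\vee$, with all sets $X_K^D+R(K)$ removed. Then
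$$R(D)=E(D)\cap(T(D)+\operatorname{lin}D).$$
By [RS, Lemmas 1–3], $E(D)=\Lambda(D)+R(D)$, the removed translates $p+R(K)$ are pairwise disjoint, and all regions are bounded.

Write $\lambda_B$ for relative volume on $B$. The definition of [RS] is $\mu_{RS}(D)=\sigma_D(R(D))$, where $\sigma_D$ is the signed measure
$$\sigma_D=\lambda_{(D^\vee\cap\Lambda)+T}-\sum_{K<D}\mu_{RS}(K)\,\lambda_{D^\vee\cap K^\perp}.$$

### 7.2. The example

Let $\Lambda=\mathbb Z^3$, with coordinates $x,y,z$, and let
$$T=[-\tfrac12,\tfrac12)^2\times(-\tfrac12,\tfrac12].$$
This is the usual half-open cube after reflecting $z$. In the planes $z=0$ and $x=y$, the tile is the intersection with $T$. In the planes $x=z$ and $y=z$, it is the intersection with $[-\frac12,\frac12)^3$. In lines we use centred half-open segments. All of these are half-open Dirichlet–Voronoi cells.

Write $[a,b,\dots]$ for the cone with polar $\{a\ge0,b\ge0,\dots\}$. The cone $C=[x-y,y-z,z]$ is cut by a plane into
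$$C_1=[x-y,x-z,z]\quad\text{and}\quad C_2=[x-z,y-z,z].$$
Below, $D$ is a face of one of these three cones. A *wall* is a facet of $D^\vee$.

**Regions of rays.** The set $E([a])$ is the union of the cubes that meet the plane $a=0$.

- For $a=x-y$ and $a=z$, these are the $Q_p$ with $a(p)=0$. Here $R([a])=T$.
- For $a=x-z$ and $a=y-z$, we have $a(T)=[-1,1)$, so these are the $Q_p$ with $a(p)\in\{0,1\}$. Here $R([a])$ contains $T$ and meets exactly two other cubes. One is centred at $(0,0,-1)$. The other is centred at $(1,0,0)$ or $(0,1,0)$, respectively.

**Lost rows.** Let $D=[a,b]$. Conditions (I) and (II) say that $p\in X^D_{[a]}$ exactly when every cube $Q_q$ met by $p+R([a])$ lies in $\{b>0\}$. This means $b(q)\ge1$ if $b\in\{x-y,z\}$, and $b(q)\ge2$ otherwise.

The lattice points in the relative interiors of the walls that fail this test form finitely many cosets of $\Lambda(D)$. Call them *lost rows*. The test gives:

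| $D$ | generator of $\Lambda(D)$ | representatives of lost rows |
|---|---|---|
| $[x-y,y-z]$ | $(1,1,1)$ | $(1,1,0),\ (1,0,0)$ |
| $[x-y,x-z]$ | $(1,1,1)$ | $(1,1,0)$ |
| $[x-z,y-z]$ | $(1,1,1)$ | $(0,1,0),\ (1,0,0)$ |
| $[x-y,z]$ | $(1,1,0)$ | none |

For the remaining cones $[x-z,z]$ and $[y-z,z]$, the line $D^\perp$ is a coordinate axis.

### 7.3. Masses of cubes

Define $\mu_0$ on our cones recursively by
$$\sum_{K\le D}\mu_0(K)\operatorname{vol}(T\cap D^\vee\cap K^\perp)=1.$$
Rays have $\mu_0=\frac12$. In dimension two, $\mu_0(D)=\frac12-\operatorname{vol}(T\cap D^\vee)$. This gives $\frac13,\frac16,\frac16,\frac14$ for the four cones of the table, and $\frac38$ for the other two. Subtracting the volume, wall and edge terms in that order,
$$\begin{aligned}
\mu_0(C)&=1-\tfrac1{48}-\tfrac12\cdot\tfrac38-\tfrac12\bigl(\tfrac13+\tfrac14+\tfrac38\bigr)=\tfrac5{16},\\
\mu_0(C_1)&=1-\tfrac5{48}-\tfrac12\cdot\tfrac78-\tfrac12\bigl(\tfrac16+\tfrac14+\tfrac38\bigr)=\tfrac1{16},\\
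\mu_0(C_2)&=1-\tfrac1{24}-\tfrac12\cdot\tfrac12-\tfrac12\bigl(\tfrac16+\tfrac38+\tfrac38\bigr)=\tfrac14 .
\end{aligned}$$

Each of our four linear forms has absolute value less than $1$ in the interior of $T$. So inside $Q_p$, each inequality defining $D^\vee$ that is not tight at $p$ holds everywhere or fails everywhere. Boundaries of cubes are null sets for all the measures involved.

Suppose that $\mu_{RS}=\mu_0$ on the proper faces of $D\neq\{0\}$. It follows that $\sigma_D$ is carried by the cubes centred on the boundary of $D^\vee$, which we call *boundary cubes*. By the definition of $\mu_0$,
$$\sigma_D(Q_p)=\begin{cases}\mu_0(D),&p\in\Lambda(D),\\0,&\text{otherwise.}\end{cases} \tag{10}$$

If $D$ is a ray, then $R(D)$ contains $T$ and meets no other boundary cube. So $\mu_{RS}(D)=\mu_0(D)$.

If $\dim D\ge2$, a removed translate $p+R([a])$ contains $Q_p$ and, by (II), meets no other boundary cube. Removed translates of $R(\{0\})$ meet none. So for $\dim D=2$, the periodic set $E(D)$ contains each boundary cube either entirely or not at all. It contains those centred on $\Lambda(D)$ and on the lost rows. By (10), its mass per period is $\mu_0(D)$. Hence $\mu_{RS}=\mu_0$ in dimensions at most two.

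### 7.4. Dimension three

Let $\dim D=3$. By (I) and (II), $T\subseteq R(D)$. By (10), the difference $\mu_{RS}(D)-\mu_0(D)$ comes only from boundary cubes that are partly removed.

Only a region $q+R(K)$ with $\dim K=2$ can remove part of such a cube. Let $[r]$ be the ray of $D$ outside $K$. By (I) and (II), this region meets only cubes $Q_p$ with $r(p)\ge1$. So the boundary cubes that it meets are centred on $\Lambda(K)$ or on lost rows of $K$. It removes their intersections with the slab $q+T(K)+\operatorname{lin}K$.

Up to null sets, these slabs do not cut cubes centred on $\Lambda(K)$. They cut no cube at all when $K^\perp$ is a coordinate axis. Thus only the lost rows in direction $(1,1,1)$ matter.

In that direction the slabs are $|x+y+z-3t|\le\frac32$ for $t\in\mathbb Z$. They cut each cube of a lost row into a lower and an upper part, of masses $\eta$ and $-\eta$.

To compute $\eta$, translate the cube to the origin and permute coordinates so that the wall is $x=y$. The measure on the cube is $\lambda_{\{x<y\}}-\frac12\lambda_{\{x=y\}}$. Its image in the coordinates $w=x+y$ and $z$ has density $\frac14-\frac{|w|}2$ on $(-1,1)\times(-\frac12,\frac12)$. The part with $x+y+z>\frac12$ therefore has mass
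$$\int_0^1w\Bigl(\frac14-\frac w2\Bigr)dw=-\frac1{24}.$$
By symmetry, so does the part with $x+y+z<-\frac12$. Hence $\eta=\frac1{24}$ if the coordinate sums in the row are $1$ modulo $3$, and $\eta=-\frac1{24}$ if they are $2$ modulo $3$.

By (I), $X_K^D$ contains no point $t(1,1,1)$ with $t\le0$. It contains all such points with $t$ large, because regions are bounded and each $K'$ in (II) has $\Lambda(K')\subseteq\{z=0\}$. So in each lost row, the cubes that keep only their lower part outnumber by exactly one those that keep only their upper part. All other removed regions take boundary cubes whole, so by disjointness they do not affect these parts. Each lost row therefore contributes exactly $\eta$.

The table now gives
$$\mu_{RS}(C)=\tfrac5{16}-\tfrac1{24}+\tfrac1{24}=\tfrac{15}{48},\qquad \mu_{RS}(C_1)=\tfrac1{16}-\tfrac1{24}=\tfrac1{48},\qquad \mu_{RS}(C_2)=\tfrac14+\tfrac2{24}=\tfrac{16}{48}.$$
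Since $\frac{15}{48}\ne\frac{17}{48}$, the formula $\mu_{RS}$ is not additive. The identity as printed in [RS], which includes the term $\mu_{RS}(C_1\cap C_2)=\frac38$, fails as well. ∎
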